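# When Is Non-Unique Decoding Necessary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver can use the codebook of an unwanted message either by decoding that message uniquely or by searching over it without resolving it. Saeedi Bidokhti and Prabhakaran showed that the second, non-unique, strategy can be replaced by the first in the inner bound of Nair and El Gamal and in several other schemes. They asked how far this equivalence extends.

We prove it for all random coding schemes built from superposition and multicoding, and for nested linear codes. For these ensembles joint unique decoding matches the optimal decoder, with a strong converse. For the codes of Nair and El Gamal we obtain the exact rate region, which for some channels is strictly larger than their inner bound. Finally, we show that the equivalence does not hold for all codes.

## I. Introduction

In most networks a receiver hears codewords meant for someone else, and the rates it can support depend on what it does with them. It may treat them as noise. Following Han and Kobayashi [1], it may use *joint unique decoding*, which looks for a single typical explanation of its own messages and of some unwanted ones. Nair and El Gamal [2] and Chong, Motani, Garg and El Gamal [3] introduced *non-unique decoding*. This also searches the codebooks of unwanted messages, but requires uniqueness only for the wanted ones.

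The standard test case is the three-receiver broadcast channel with two degraded message sets [2]. Saeedi Bidokhti and Prabhakaran [4, Theorem 1] proved that joint unique decoders achieve every rate pair in the inner bound of [2]. They treated three other schemes in the same way, and a further case appears in [5]. They suggested that the equivalence holds for random coding more broadly, and raised the question for arbitrary encoding schemes [4, Remark 1].

The strongest general results we know are the following. Bandemer, El Gamal and Kim [6] showed that both strategies achieve the maximum likelihood region of random codes with superposition and time sharing, but without multicoding. Sen, Lim and Kim [7] found the maximum likelihood region of two-receiver Marton codes without a cloud center. They also found it for two-user nested linear codes when the desired linear combination is "natural" for the channel. These are weak converses, and they do not cover the codes of [2].

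This paper has three main results.

1. For any number of users, layers and multicoding steps, joint unique, non-unique and optimal decoding have the same rate region. Outside it, the error probability tends to one. Both what a receiver can decode and its equivocation about the rest are determined by the minima of explicit single-letter functions (Theorems 2 and 3).
2. For the codes of [2] we compute this region. Joint unique decoding achieves the inner bound of [2] and, for some channels, strictly more (Theorem 1).
3. There are codes for which non-unique decoding succeeds and every joint unique decoder fails, even one allowed to decode an arbitrary function of the interference (Theorem 4).

*Remark 1.* Several ingredients are borrowed. Formulas that minimize over subsets of users appear in [6] and in the nonhierarchical random energy model [8]. Comparing an encoder with an idealized distribution is the idea behind the likelihood encoder [9]. Our description of networks is close to that of Lee and Chung [10]. We also use Topkis's monotonicity argument [11]. The counterexample builds on Witsenhausen's observation that noise prevents agreement on functions of long sequences [12].

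Section II starts from the codes of [2] and develops the general technique. Section III gives further examples and the counterexample.

Logarithms are binary, and typicality is robust typicality as in [13]. We write "whp" for "with probability tending to one as $n\to\infty$", averaged over the codebook. We ignore the rounding of set sizes.

## II. Why Joint Unique Decoding Goes Beyond the Inner Bound of Nair and El Gamal

### A. The codes of Nair and El Gamal

A sender transmits $M_0$ to receivers $Y_1,Y_2,Y_3$ and $M_1$ to $Y_1$, at rates $R_0$ and $R_1$. Fix $p(u,v_2,v_3,x)$ and split $M_1$ into indices $s_0,\dots,s_3$ of rates $S_0,\dots,S_3$. Put $R=R_0+R_1$ and $a=R_0+S_0$. For $k=2,3$, write

$$b_k=I(UV_k;Y_k),\qquad c_k=I(X;Y_1|UV_k),$$
$$c_U=I(X;Y_1|U),\qquad c_{23}=I(X;Y_1|UV_2V_3),\qquad I_{23}=I(V_2;V_3|U).$$

Cloud centers $U^n(m_0,s_0)$ are drawn from $p(u)$. On each, $2^{nT_k}$ satellites $V_k^n(m_0,s_0,s_k,l_k)$ are drawn from $p(v_k|u)$. Here $s_k$ names one of $2^{nS_k}$ equal bins and $l_k$ is the position in the bin. In each product bin one jointly typical pair is picked uniformly and becomes part of the code. On this pair, $2^{nS_1}$ codewords $X^n$ are drawn from $p(x|u,v_2,v_3)$. We assume the covering conditions

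$$T_2>S_2,\qquad T_3>S_3,\qquad T_2+T_3>S_2+S_3+I_{23}. \tag{1}$$

We use the inner bound of [2] in the form given in [4, Section II-A]. It is the closure $\mathcal R_{\rm NE}$ of the set of pairs for which, for some $p$ and some choice of rates, (1) holds with weak inequalities and

$$S_1\le c_{23},\qquad S_1+S_2+S_3\le c_U,\qquad R\le I(X;Y_1), \tag{2}$$
$$S_1+S_3\le c_2,\qquad S_1+S_2\le c_3, \tag{3}$$
$$a+T_k\le b_k,\qquad k=2,3. \tag{4}$$

### B. The exact rate region of these codes

Constraint (3) allows each $V_2$ codeword to occur in $2^{nS_3}$ selected pairs. On average it occurs in only $2^{n(S_2+S_3-T_2)}$. This suggests replacing (3) by the weaker condition

$$S_1+S_2+S_3-T_k\le c_k,\qquad k=2,3. \tag{5}$$

Eliminating the auxiliary rates then leads to

$$
\begin{aligned}
R_0&\le\min\{b_2,b_3\},\\
2R_0&\le b_2+b_3-I_{23},\\
R&\le\min\{I(X;Y_1),\,b_2+c_2,\,b_3+c_3\},\\
R_0+R&\le b_2+b_3-I_{23}+c_{23},\\
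2R&\le b_2+b_3-I_{23}+c_{23}+c_U .
\end{aligned} \tag{6}
$$

Let $\mathcal R^*$ be the closure of the union of (6) over all $p$. The constraints (1) and (3), together with (4), impose one more inequality, which is absent from (6):

$$2R\le b_2+c_2+b_3+c_3-I_{23}. \tag{7}$$

**Theorem 1.**

(a) *The closure of the set of rate pairs achieved by the codes of Section II-A is $\mathcal R^*$, whether the decoders are joint unique, non-unique or arbitrary. Outside $\mathcal R^*$, for all sufficiently small typicality parameters at the encoder, some receiver errs whp under any decoding rule.*

(b) *We have $\mathcal R^*\supseteq\mathcal R_{\rm NE}$, and the inclusion is strict for some channel.*

We prove this in Section II-E, after developing a technique that does not depend on the particular scheme.

### C. A general technique: the potential of a level

A *layered ensemble* has an index set $\mathcal I$, a pmf $q$ on a finite alphabet, and a random codebook $\mathcal C$. The codebook contains a sequence $U^n(i)\sim q^n$ for each $i\in\mathcal I$, and possibly other data. There is also a finite partially ordered set of *levels*, with least element $\bot$ and greatest element $\top$. A level $A$ specifies a part $i_A$ of each index and a part $u_A$ of each letter. We require two properties.

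**(L1)** The part $i_\bot$ is constant, $i_\top=i$ and $u_\top=u$. For $A\le B$, $i_A$ is a function of $i_B$ and $u_A$ is a function of $u_B$. The part $i_A$ takes $2^{nr(A)}$ values, equally often, and $U_A^n(i)$ depends on $i$ only through $i_A$.

**(L2)** For all $i,i'$ and $B$, there is a greatest level $A\le B$ with $i_A=i'_A$, called the *agreement level*. Given $U^n(i)$, the sequence $U_B^n(i')$ has law $\prod_tq(u_{B,t}|U_{A,t}(i))$.

Let $J$ be the transmitted index and $Y^n$ the output at one receiver. Let $p(u,y)$ be a target pmf whose first marginal is supported within the support of $q$. The scheme is *$\delta$-regular* if there is an event $\mathcal G$, holding whp, such that for all $i$ and $y^n$

$$P(J=i,Y^n=y^n,\mathcal G\,|\,\mathcal C)\le \frac{2^{n\delta}}{|\mathcal I|}\prod_{t=1}^n\frac{p(U_t(i),y_t)}{q(U_t(i))}. \tag{8}$$

This is all we assume about the encoders. It absorbs the dependence between $J$ and $\mathcal C$ that multicoding creates.

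The receiver wants $M=f(J)$. We assume that for each level $A$ the pair $(f(i),i_A)$ takes $2^{n(r(A)+\gamma(A))}$ values, equally often. Level $A$ *determines* $M$ if $\gamma(A)=0$. Define the *potential*

$$\phi(A)=r(A)-d(A),\qquad d(A)=D(p_{U_AY}\,\|\,q_{U_A}p_Y).$$

The *joint unique decoder at level $B$* looks for the unique value of $i_B$ for which $(U_B^n(i),Y^n)$ is $\epsilon$-typical for $p$. The *non-unique decoder* looks for the unique $m$ such that $(U^n(i),Y^n)$ is $\epsilon$-typical for some $i$ with $f(i)=m$.

**Theorem 2.** *For every $\sigma>0$ there are $\epsilon,\delta>0$ such that the following hold for every $\delta$-regular scheme.*

(a) *If $\phi(B)\le\phi(A)-\sigma$ for all $A<B$, then the joint unique decoder at level $B$ recovers $J_B$ whp.*

(b) *Whp, $-\frac1n\log P(M|Y^n,\mathcal C)$ is within $\sigma$ of*

$$\Delta=\min_A\,[\phi(A)+\gamma(A)]-\min_A\phi(A).$$

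*The constants $\epsilon,\delta$ depend only on $\sigma$, $p$, the levels, and a positive lower bound for $q$ on the support of $p$.*

*Proof.* Let $\xi=\xi(\epsilon)>0$, with $\xi\to0$ as $\epsilon\to0$, bound the errors in the exponents of the usual typicality estimates. We write $\lesssim$ and $\doteq$ for relations that hold up to a factor $2^{O(n\xi)}$, with absolute implied constants.

Without the factor $2^{n\delta}$, the right side of (8), averaged over $\mathcal C$, defines a probability law $Q$. Under $Q$, the index $J$ is uniform and $(U^n(J),Y^n)\sim p^n$. Given these, the rest of the codebook has its ordinary conditional law given $U^n(J)$. For every event $\mathcal E$ determined by $(\mathcal C,J,Y^n)$,

$$P(\mathcal E\cap\mathcal G)\le2^{n\delta}Q(\mathcal E). \tag{9}$$

Under $Q$, the pair $(U^n(J),Y^n)$ is atypical with exponentially small probability. Choose $\delta\le\xi$ smaller than that exponent. We may then assume that $\mathcal G$ implies typicality.

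Work under $Q$, and condition on $J$ and a typical pair $(U^n(J),Y^n)$. Let $i'$ have agreement level $A$ with $J$ below $B$. There are $\lesssim2^{nH(U_B|U_AY)}$ typical values of $U_B^n(i')$. By (L2), each has probability $\doteq2^{n\mathbb E_p\log q(U_B|U_A)}$. Hence

$$Q\big((U_B^n(i'),Y^n)\text{ is typical}\big)\lesssim2^{-n(d(B)-d(A))}. \tag{10}$$

(a) At most $2^{n(r(B)-r(A))}$ values of $i'_B$ have agreement level $A$. By (9) and (10), the error probability is at most

$$o(1)+\sum_{A<B}2^{n(\phi(B)-\phi(A)+O(\xi))},$$

which tends to zero for small $\epsilon$.

(b) Put $\lambda=\min_A[\phi(A)+\gamma(A)]$. We claim that whp

$$P(M,Y^n|\mathcal C)\doteq2^{-n(H(Y)+\lambda)}. \tag{11}$$

Part (b) follows by dividing (11) by the same estimate for a constant $f$, for which $\gamma\equiv0$.

For the upper bound, let $N$ count the indices $i'$ with $f(i')=M$ and $(U^n(i'),Y^n)$ typical. At most $2^{n(r(\top)-r(A)-\gamma(A))}$ indices with $f(i')=M$ have agreement level $A$ with $J$. By (10) with $B=\top$, the conditional $Q$-mean of $N$ is $\lesssim2^{n(\phi(\top)-\lambda)}$. Markov's inequality and (9) give $N\lesssim2^{n(\phi(\top)-\lambda)}$ whp under $P$.

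For a typical pair, the right side of (8) is $\doteq2^{-n(\phi(\top)+H(Y))}$. Summing over the $N$ indices gives, whp,

$$P(M,Y^n,\mathcal G|\mathcal C)\lesssim2^{-n(H(Y)+\lambda)}.$$

Since $P(\mathcal G^c)\to0$, we also have $P(\mathcal G|M,Y^n,\mathcal C)\ge1/2$ whp. This proves the upper bound.

For the lower bound, let $A$ attain $\lambda$. Let $\mathcal T$ be the set of pairs $(m,y^n)$ such that $(U_A^n(i),y^n)$ is typical for some $i$ with $f(i)=m$. Counting over the values of $(f(i),i_A)$ and over typical $y^n$,

$$\mathbb E|\mathcal T|\lesssim2^{n(r(A)+\gamma(A))}\,2^{nH(Y)}\,2^{-nd(A)}=2^{n(H(Y)+\lambda)}.$$

On $\mathcal G$ we have $(M,Y^n)\in\mathcal T$. So for every $x>0$,

$$P\big(\mathcal G,\ P(M,Y^n|\mathcal C)\le x\big)\le x\,\mathbb E|\mathcal T|.$$

Taking $x=2^{-n\xi}/\mathbb E|\mathcal T|$ completes the proof of (11). ∎

**Corollary 1.** *Let $\delta$ be small enough. If every minimizer of $\phi$ determines $M$, then a joint unique decoder recovers $M$ whp, and so does the non-unique decoder. If no minimizer determines $M$, then every decoder errs whp.*

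*Proof.* In the first case, take a minimizer $B$ with no other minimizer below it and apply Theorem 2(a). Typicality at $\top$ implies typicality at $B$, so the non-unique decoder succeeds too.

In the second case $\Delta>0$. Apply Theorem 2(b) with $\sigma=\Delta/2$. Any decoder is then correct with probability at most $o(1)+2^{-n\Delta/2}$. ∎

### D. Superposition and multicoding in arbitrary networks

*Codebook.* There are $K$ indices, of rates $r_1,\dots,r_K$. Some are messages and the others are covering indices. There are finitely many kinds of codewords, and kind $j$ is labelled by the indices in a set $\Gamma_j$. For each value of its label, the codeword is drawn independently and memorylessly from earlier codewords, its parents, whose label sets lie in $\Gamma_j$. This defines $q$. A time-sharing sequence has $\Gamma_j=\emptyset$.

The levels are the sets $A$ of indices, with $U_A=(U_j:\Gamma_j\subseteq A)$. Property (L1) is clear. Property (L2) holds because codewords with different label values are drawn independently given their parents.

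*Operation.* Let $A$ be the set of indices fixed so far, and let $Z^n$ collect all source, state and output sequences generated so far. Initially $A$ consists of the messages, which are independent and uniform, and $p(u_A)=q(u_A)$. A finite sequence of steps of two kinds then fixes all remaining indices.

- In a *channel step*, a new sequence is drawn memorylessly from $(U_A^n(J),Z^n)$, and $p$ is extended by the same kernel.
- In a *selection step*, an encoder knows the indices in a set $H\subseteq A$ and a part $O^n$ of $Z^n$. It chooses the indices in a set $G$, disjoint from $A$, so that $(U^n_{H\cup G},O^n)$ is typical for a prescribed extension of $p(u_H,o)$. The target becomes
$$p(u_A,z)\,p(u_{H\cup G}|u_H,o)\,q(u_{A\cup G}|u_A,u_{H\cup G}).$$

Each selection step must satisfy the covering conditions

$$\theta(F):=\sum_{k\in F}r_k-\mathbb E_p\log\frac{p(U_{H\cup F}|U_H,O)}{q(U_{H\cup F}|U_H)}>0,\qquad\emptyset\ne F\subseteq G. \tag{12}$$

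If no candidate is typical, the choice is arbitrary. Among typical candidates the encoder chooses in one of two ways. It may choose uniformly, with private randomness. Alternatively, the codebook gives each value of $i_{H\cup G}$ an independent uniform *priority* in $[0,1]$, and the smallest priority wins. When $O^n$ is absent, the second rule is a uniform choice fixed as part of the code, as in Section II-A.

A receiver can exploit a fixed choice, because most typical candidates are never sent. To account for this, call a candidate *marked* if its priority is at most $2^{-n\tau}$, with $\tau$ slightly below $\theta(G)$. We record the mark as an extra binary codeword with label set $H\cup G$, which the encoders do not test. Its letters are i.i.d. with $q(0)=2^{-\tau}$, it is all-zero exactly when the candidate is marked, and $p(0)=1$.

A decoder at a level containing $H\cup G$ therefore considers only marked candidates, and $d$ increases by $\tau$ at such levels. As $\tau\to\theta(G)$, the potential becomes

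$$\phi(A)=\sum_{k\in A}r_k-D(p_{U_AY}\|q_{U_A}p_Y)-\sum_{H\cup G\subseteq A}\theta(G). \tag{13}$$

Here $U_A$ excludes the marks, and the last sum runs over the steps that use priorities.

**Lemma 1.** *Let $\delta>0$. Suppose the typicality parameter of each selection step is small enough, given $\delta$ and those of the later steps. Then each $\tau$ can be chosen within $\delta$ of its $\theta(G)$ so that the scheme is $\delta$-regular at every receiver whose output is a part of $Z^n$.*

The proof is in Appendix A. We always take the encoders' parameters small in this sense.

**Theorem 3.** *Fix such a scheme. Let receiver $\ell$ have potential $\phi_\ell$, and let $D_\ell$ be the set of messages of positive rate that it wants. Let $\mathcal R$ be the set of message rates at which, for every $\ell$, some minimizer of $\phi_\ell$ contains $D_\ell$.*

*Every point of $\mathcal R$ is a limit of points achieved by joint unique decoders, and also by non-unique decoders. At every point outside $\mathcal R$, some receiver errs whp under any decoding rule.*

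*Proof.* Level $A$ determines the demand exactly when $A\supseteq D_\ell$. The proof of Corollary 1 uses only finitely many strict inequalities, which survive the replacement of $\theta(G)$ by a nearby $\tau$. Lemma 1 therefore gives the converse. It also gives achievability whenever every minimizer of each $\phi_\ell$ contains $D_\ell$.

It remains to remove ties. Count marks as codewords, with $\tau=\theta(G)$. For a set $S$ of codewords closed under taking parents, put

$$\psi(S)=-D(p_{U_SY}\|q_{U_S}p_Y)=H(U_S|Y)+\sum_{j\in S}\mathbb E_p\log q(U_j|\text{parents}).$$

The first expression shows that $\psi$ is nonincreasing, and the second that it is submodular. The codewords of level $A\cap B$ are those common to $A$ and $B$. The codewords of $A\cup B$ include those of both. Hence each $\phi_\ell$ is submodular.

Take a point of $\mathcal R$ and lower every positive message rate by a small $\eta$. This does not affect (12). Let $B\supseteq D_\ell$ minimize $\phi_\ell$, and let $A$ minimize the new potential $\phi'_\ell$. Then

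$$\phi_\ell(A\cup B)-\phi_\ell(A)\le\phi_\ell(B)-\phi_\ell(A\cap B)\le0.$$

So $\phi'_\ell(A\cup B)\le\phi'_\ell(A)-\eta|D_\ell\setminus A|$, which forces $A\supseteq D_\ell$. ∎

### E. Proof of Theorem 1

The codes of Section II-A have one selection step. It uses priorities, with $H=\{m_0,s_0,s_2,s_3\}$ and $G=\{l_2,l_3\}$. Condition (12) is (1), and $\theta(G)=T_2+T_3-S_2-S_3-I_{23}$.

We label $X^n$ by all indices. This adds codewords that are never sent. They can only help a decoder in the converse, and a joint unique decoder may skip them.

For the six smallest levels carrying the following codewords, (13) reads $\phi(A)=\rho(A)-I(U_A;Y)$.

| $U_A$ | none | $U$ | $UV_2$ | $UV_3$ | $UV_2V_3$ | $UV_2V_3X$ |
|---|---|---|---|---|---|---|
| $\rho(A)$ | $0$ | $a$ | $a+T_2$ | $a+T_3$ | $a+S_2+S_3$ | $R$ |

Every other level contains one of these six and has the same codewords, so its potential is no smaller.

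A level containing all messages of positive rate has potential at least $R-I(X;Y_1)=\phi_1(\top)$ at receiver 1. So the condition of Theorem 3 there is that $\top$ is a minimizer:

$$R-\rho(A)\le I(X;Y_1|U_A)\quad\text{for all six levels}. \tag{14}$$

This is exactly (2) and (5). If $R_0>0$, the condition at receiver $k=2,3$ is

$$\rho(A_k)\le I(U_{A_k};Y_k)\quad\text{for one of the five nonempty levels }A_k. \tag{15}$$

*Converse.* If $R_0=0$, then (14) gives $R\le I(X;Y_1)$, which is (6) with constant auxiliaries. Let $R_0>0$.

Suppose first that $A_2$ and $A_3$ are the levels of $UV_2$ and $UV_3$. After renaming the satellites if necessary, (4) holds. Then $R_0\le a\le b_k$, and (5) gives $R\le b_k+c_k$. By (1) and (4),

$$2a+S_2+S_3\le b_2+b_3-I_{23}. \tag{16}$$

This gives the second line of (6). Adding $S_1\le c_{23}$ gives $a+R\le b_2+b_3-I_{23}+c_{23}$, and hence the fourth line. Adding $R-a\le c_U$ then gives the fifth.

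Otherwise the two levels are nested, say $A_2\subseteq A_3$. Use the auxiliaries $U'=V_2'=U_{A_2}$ and $V_3'=U_{A_3}$. Then $I'_{23}=0$, $c'_U=c'_2$ and $c'_{23}=c'_3$. By (14) and (15), $R_0\le\rho(A_k)\le b'_k$ and $R\le b'_k+c'_k$. Together with $R\le I(X;Y_1)$, these imply all of (6).

*Achievability.* If $R_0=0$, use constant auxiliaries and $S_1=R_1$. Otherwise, given (6), put

$$a=\max\{R_0,R-c_U\},\qquad T_k=b_k-a,\qquad S_2+S_3=\min\{R-a,\ T_2+T_3-I_{23}\}.$$

Since $c_k,c_{23}\le c_U$, (6) implies

$$a\le b_k,\qquad2a\le b_2+b_3-I_{23},\qquad a+R\le b_2+b_3-I_{23}+c_{23}.$$

We can therefore split $S_2+S_3$ with $0\le S_k\le T_k$, and $S_1=R-a-S_2-S_3$ lies in $[0,c_{23}]$. Now (2), (4), (5) and the weak form of (1) hold. Multiply all message rates by $1-\eta$ and increase each $T_k$ by $\eta a/2$. This preserves (2), (4) and (5) and makes (1) strict. Theorem 3 now proves part (a).

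For part (b), note that (3) and $T_k\ge S_k$ imply (5). The first case of the converse used only weak inequalities, so it shows that $\mathcal R_{\rm NE}\subseteq\mathcal R^*$. Strictness is proved in Appendix B. ∎

### F. Discussion

*Remark 2.* The two regimes in the proof of [4, Theorem 1] are the two signs of $\phi$ at the level of $U$. Minimizing $\phi$ replaces both that case analysis and the auxiliary decoder of [4].

*Remark 3.* Our converses concern the stated ensembles, and we do not claim that $\mathcal R^*$ is the capacity region. We also make no claim about error exponents, or about the error probability exactly at a tie between minimizers.

## III. More Examples

### A. States, interference and secrecy

The three schemes in [4, Section III] are instances of Section II-D. The compound channel with state uses two selection steps with private randomness. The three-user interference scheme uses none. The scheme with a confidential message uses one step with priorities. Theorem 3 gives the optimal decoding region of each. In the last scheme, Theorem 2(b) also gives the eavesdropper's exact equivocation rate.

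### B. Nested linear codes

Consider $K$ senders, a finite field $\mathbb F$ and a channel $p(y|u_1,\dots,u_K)$, with the codes of [7], [14]. The index $i$ is a matrix whose $k$th row is $(m_k,l_k,0,\dots,0)$, where $m_k$ and $l_k$ have rates $R_k$ and $L_k$. The codewords are the rows of $U^n(i)=i\mathsf G+\mathsf D$, where $\mathsf G$ and $\mathsf D$ are independent uniform matrices. Sender $k$ uses priorities to choose $l_k$ so that its row is typical for $p(u_k)$. Assume

$$\theta_k=L_k-\log|\mathbb F|+H(U_k)>0.$$

The levels are the subspaces $A\subseteq\mathbb F^K$. Here $i_A=(vi)_{v\in A}$ and $u_A=(vu)_{v\in A}$, and the mark of sender $k$ is included when the unit vector $e_k$ lies in $A$. Property (L1) holds by linearity.

For (L2), the agreement level below $B$ is the kernel $A$ of the map $v\mapsto v(i'-i)$ on $B$. The map $v\mapsto v(i'-i)\mathsf G$ is uniform among the linear maps from $B/A$ to $\mathbb F^n$. It is independent of $U^n(i)$ because of $\mathsf D$. The marks with $e_k\in B\setminus A$ are independent of those of $i$.

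The candidates in a bin are pairwise independent. By Chebyshev's inequality, for fixed small $\eta$ and a small enough typicality parameter, whp at least $2^{n(\theta_k-\eta)}$ of them are typical. With $\tau_k=\theta_k-2\eta$, the winner is then marked whp. On this event, each index has conditional probability at most $2^{-n\sum_kR_k}$, and zero unless all its rows are typical and marked. Multiplying by the channel law gives (8), with $\delta$ as small as desired.

Corollary 1 therefore applies, with

$$\phi(A)=r(A)-\dim(A)\log|\mathbb F|+H(U_A|Y)-\sum_{k:\,e_k\in A}\theta_k .$$

**Corollary 2.** *A joint unique decoder recovers the linear combinations $J_{A_0}$ whp if every minimizer of $\phi$ contains $A_0$. If no minimizer contains $A_0$, every decoder errs whp.*

For $K=2$ and $\theta_k\to0$, the plane has potential $R_1+R_2-I(U_1U_2;Y)$. The line through $v$ has potential

$$\max_{k:\,v_k\ne0}\,[R_k-H(U_k)]+H(vU|Y).$$

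If the desired line is a minimizer, its potential is at most $\phi(\bot)=0$. If the plane is a minimizer, the three multiple access inequalities hold, and $R_k\le\min_{v_1v_2\ne0}I(U_k;Y,vU)$ for some $k$. These are the two parts of the inner bound in [14, Corollary 1].

That bound is thus tight for this ensemble for every linear combination, which removes the naturalness assumption of [7]. Those papers decode $vU^n(J)$ rather than $vJ$. The two are equivalent when $\mathsf G$ has full row rank, which holds whp if $R_k<H(U_k)$ for both senders.

### C. Codes for which non-unique decoding is necessary

We now turn to arbitrary codes. Two senders have independent uniform messages $M_1,M_2$, and the receiver wants $M_1$. We give joint unique decoding a very broad meaning. Knowing the codebooks, the decoder may choose:

- any function $W=g(M_1,M_2)$ that determines $M_1$;
- any $\lfloor n/k\rfloor$ disjoint $k$-tuples of positions, for a fixed $k$, each read as one output letter;
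- any sequences $u(w)$ of length $\lfloor n/k\rfloor$ over a fixed finite alphabet.

We require a fixed pmf $p$ such that, for every $\epsilon'>0$, the pair formed by $u(W)$ and the grouped output is $\epsilon'$-typical whp. The decoder fixes $\epsilon>0$ and looks for the unique $w$ that gives an $\epsilon$-typical pair. This class includes decoding a subset of the messages, or a linear combination of codewords, and treating the rest as noise.

**Theorem 4.** *Let the inputs be binary, and let $Y$ equal $X_1\oplus X_2$ with probability $1/2$ and an erasure otherwise. For every $0<R_1<1/4$ there is a sequence of codes with $R_2=1/4$ for which the non-unique decoder recovers $M_1$ whp, while every joint unique decoder in the above sense errs whp.*

The proof is in Appendix C. The interfering code has structure that a non-unique search can exploit, but no function that can be decoded exactly reveals this structure to a typicality test.

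## IV. Conclusion

For random codes built from superposition and multicoding, and for nested linear codes, the receiver should uniquely decode a level of least potential. No other rule has a larger rate region. For the codes of Nair and El Gamal this yields an exact region that can be strictly larger than their inner bound. For arbitrary codes, non-unique decoding can be necessary.

## Appendix A: Proof of Lemma 1

We show by induction that after each step there is an event $\mathcal G$, holding whp and determined by $(\mathcal C,J_A,Z^n)$, such that

$$P(J_A=i_A,Z^n=z^n,\mathcal G\,|\,\mathcal C)\le2^{n\delta}\,2^{-nr(A)}\prod_t\frac{p(U_{A,t}(i),z_t)}{q(U_{A,t}(i))}. \tag{17}$$

At the end, summing out the parts of $z^n$ that the receiver does not see gives (8). Initially (17) holds with $\delta=0$, and a channel step multiplies both sides by the same kernel.

Consider a selection step with typicality parameter $\epsilon$, and put $\theta=\theta(G)$. Given $\delta'>0$, we show that (17) holds after the step with $\delta'$, provided $\epsilon$ and then $\delta$ are small enough. The parameters can then be chosen backwards from the last step.

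Fix $0<\eta<\frac14\min\{\delta',\min_F\theta(F)\}$ and put $\tau=\theta-2\eta$. Let $Q$ be the law defined by the right side of (17), as in the proof of Theorem 2. Under $Q$, the pair $(U_A^n(J),Z^n)$ is $\epsilon/2$-typical except with exponentially small probability. Condition on $J_A$ and on such a pair, and let $N$ be the number of typical candidates.

The standard typicality estimates give $\mathbb EN\doteq2^{n\theta}$. Two candidates that differ in every index of $G$ are conditionally independent. For $F\ne\emptyset$, consider the pairs of candidates that agree exactly on $F$. By (L2) and the calculation behind (10), they contribute $\lesssim2^{n(2\theta-\theta(F))}$ to $\mathbb EN^2$. Thus

$$\frac{\operatorname{Var}N}{(\mathbb EN)^2}\lesssim\sum_{\emptyset\ne F\subseteq G}2^{-n\theta(F)}.$$

For small $\epsilon$, it follows that $N\ge2^{n(\theta-\eta)}$ except with exponentially small $Q$-probability. If priorities are used, the probability that none of these candidates is marked is at most $\exp(-2^{n\eta})$.

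None of these exponents depends on $\delta$. For small $\delta$, (17) shows that the exceptional events have vanishing $P$-probability, and we remove them from $\mathcal G$.

On the remaining event, the conditional probability of selecting a given candidate is at most

$$2^{-n(\theta-\eta)}\,\mathbf 1\{\text{typical}\}\qquad\text{or}\qquad\mathbf 1\{\text{typical and marked}\},$$

under private randomness and priorities respectively. For a typical candidate, (12) gives

$$2^{-nr(G)}\prod_t\frac{p(U_{H\cup G,t}|U_{H,t},O_t)}{q(U_{H\cup G,t}|U_{H,t})}\doteq2^{-n\theta}. \tag{18}$$

Including the mark multiplies the left side by $2^{n\tau}\mathbf 1\{\text{marked}\}$. In both cases, the selection probability is therefore at most $2^{n(2\eta+O(\xi))}$ times this left side.

Finally, $q(u_{H\cup G}|u_A)=q(u_{H\cup G}|u_H)$, so the updated target satisfies

$$\frac{p(u_{A\cup G},z)}{q(u_{A\cup G})}=\frac{p(u_A,z)}{q(u_A)}\cdot\frac{p(u_{H\cup G}|u_H,o)}{q(u_{H\cup G}|u_H)}.$$

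Multiplying (17) by the selection probability gives (17) for $A\cup G$, with $\delta+2\eta+O(\xi)\le\delta'$ in place of $\delta$. ∎

## Appendix B: The Inclusion $\mathcal R_{\rm NE}\subseteq\mathcal R^*$ Can Be Strict

*The channel.* Fix $0<\mu<1$, and put $\kappa=1/(1+\mu)$ and $\alpha=\lceil1/(1-\kappa)\rceil$. The input is $X=(E,X')$, where $E$ is a word of $\alpha$ bits. The part $X'=(Z_2,W_2,W_3,Z_3)\in\{0,1,2\}^4$ ranges over the 24 tuples with

$$Z_2\ne W_2,\qquad W_2\ne W_3,\qquad W_3\ne Z_3.$$

Write $W=(W_2,W_3)$. Receiver 1 sees $Y_1=(E,W)$. Receiver $k=2,3$ sees $Z_k$, together with $E$ with probability $\kappa$ and with an erasure otherwise.

*A point of $\mathcal R^*$.* Take $X$ uniform, $U=E$ and $V_k=Z_k$. Then

$$b_k=\kappa\alpha+\log3,\qquad c_k=2,\qquad c_U=\log6,\qquad c_{23}-I_{23}=\log24-2\log3.$$

Also $I(X;Y_1)=\alpha+\log6$ and $b_2+b_3-I_{23}=2\kappa\alpha+H(Z_2Z_3)\ge2\kappa\alpha+2$. Hence (6) holds at

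$$R_0=\kappa\alpha+1,\qquad R=\kappa\alpha+\log12. \tag{19}$$

At this point $\mu R_0+R=\alpha+\log12+\mu$. We show that it lies outside $\mathcal R_{\rm NE}$ for all small $\mu$.

*A bound on $\mathcal R_{\rm NE}$.* Take arbitrary auxiliaries satisfying (2)–(4) and the weak form of (1). Write $\tilde V_k=(U,V_k)$, $F_k=b_k+c_k$ and $I'=I(V_2;V_3|U,Y_1)$.

By (3), $R\le a+S_k+c_k$ for $k=2,3$. Adding these and using (16) gives (7). The fourth line of (6) also holds, and the chain rule gives $c_{23}-I_{23}=c_2+c_3-c_U-I'$. Weighting (7) by $(1-\mu)/2$ and that line by $\mu$,

$$\mu R_0+R\le\tfrac{1+\mu}2(F_2+F_3)-\mu c_U-\mu I'-\tfrac{1-\mu}2I_{23}. \tag{20}$$

By the choice of $\kappa$,

$$(1+\mu)F_k=\big[I(\tilde V_k;EZ_k)+H(EW|\tilde V_k)\big]+\mu\big[I(\tilde V_k;Z_k)+H(EW|\tilde V_k)\big].$$

The first bracket equals $H(E)+I(\tilde V_k;Z_k|E)+H(W|\tilde V_kE)$, so it is at most

$$\alpha+\log3+H(W|Z_kUE).$$

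The second bracket is at most

$$\log3+H(W|Z_k\tilde V_k)-H(Z_k|W\tilde V_k)+H(E|UW).$$

Moreover, $c_U=H(W|U)+H(E|UW)$.

For a pmf $\pi$ of $X'$, define

$$h(\pi)=4-H(W|Z_2)-H(W|Z_3),\qquad h_k(\pi)=2-H(W|Z_k)+H(Z_k|W).$$

These are nonnegative, since $W$ has four possible values given $Z_k$. For a random variable $T$, let $h[T]$ and $h_k[T]$ denote their averages over the conditional law of $X'$ given $T$. Substituting into (20),

$$
\begin{aligned}
\mu R_0+R\le{}&\alpha+\log12+\mu+\mu\,[\log6-H(W|U)]\\
&-\tfrac12h[UE]-\tfrac\mu2\big(h_2[\tilde V_2]+h_3[\tilde V_3]\big)-\mu I'-\tfrac{1-\mu}2I_{23}.
\end{aligned} \tag{21}
$$

*The zeros of $h$ and $h_k$.*

(i) If $h(\pi)=0$, then $(W,Z_2)$ and $(W,Z_3)$ are each uniform on their 12 values. Indeed, $W$ is uniform given $Z_k$, so $\pi(w)=(1-\pi(Z_k=w_k))/4$ for both $k$. Thus $\pi(w)$ is unchanged when either coordinate of $w$ is held fixed. Such moves connect all six values of $w$, so $W$ is uniform, and then so is each $Z_k$. If also $I(Z_2;Z_3|W)=0$, then $\pi$ is uniform.

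(ii) If $h_k(\pi)=0$, then $Z_k$ is constant. Otherwise take two values of positive probability, and a $w$ whose coordinate $w_k$ is the third symbol. Since $W$ is uniform given $Z_k$, this $w$ occurs with both values. This contradicts $H(Z_k|W)=0$.

We apply these facts through compactness. Let $g\ge0$ and $g'$ be continuous on the simplex of pmfs of $X'$, with $g'=0$ wherever $g=0$. For each $\zeta>0$ there is a constant $C$ with $|g'|\le\zeta+Cg$. So if averages of $g$ tend to zero, the corresponding averages of $|g'|$ do too.

*The contradiction.* Suppose (19) lies in $\mathcal R_{\rm NE}$ along a sequence $\mu\to0$. By (21), there are auxiliaries with

$$\tfrac12h[UE]+\tfrac\mu2\big(h_2[\tilde V_2]+h_3[\tilde V_3]\big)+\mu I'+\tfrac{1-\mu}2I_{23}\le\mu\,[\log6-H(W|U)]+\mu^2.$$

The right side tends to zero, so $h[UE]\to0$. By (i), $H(W|UE)\to\log6$, and hence $H(W|U)\to\log6$. The right side is therefore $o(\mu)$. It follows that $h_k[\tilde V_k]$, $I'$ and $I_{23}$ all tend to zero. By (ii), $H(Z_k|\tilde V_k)\to0$. Consequently

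$$I(Z_2;Z_3|UEW)\le I'+\sum_kH(Z_k|\tilde V_k)\to0,$$
$$I(Z_2;Z_3|U)\le I_{23}+\sum_kH(Z_k|\tilde V_k)\to0. \tag{22}$$

By the last sentence of (i), the conditional law of $X'$ given $(U,E)$ approaches the uniform law in mean total variation. By convexity, so does its conditional law given $U$. Thus $I(Z_2;Z_3|U)$ converges to the value of $I(Z_2;Z_3)$ under the uniform law. That value is positive, because $Z_2$ and $Z_3$ are then uniform while $P(Z_2=Z_3)=6/24\ne1/3$. This contradicts (22). ∎

## Appendix C: Proof of Theorem 4

*The codes.* Let $L\to\infty$ through multiples of 4, and put $n=L2^{3L}$. Sender 1 uses independent uniform codewords. Sender 2 splits its $n/4$ bits into $2^{3L}$ groups and encodes each with a binary linear $[L,L/4]$ code. By the Gilbert–Varshamov bound, we can choose this code so that its dual distance tends to infinity. For fixed $k$ and large $L$, any $k$ coordinates of $X_2^n$ are then independent and uniform.

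*Non-unique decoding succeeds.* Test $(X_1^n(m_1),X_2^n(m_2),Y^n)$ for typicality with respect to independent uniform inputs. The true triple passes whp, by pairwise independence and Chebyshev's inequality. A pair with a wrong $m_1$ must match at least $(1-\epsilon)n/2$ unerased positions, which has probability at most $2^{-(1-\epsilon)n/2}$. There are at most $2^{n(R_1+1/4)}$ such pairs, so the union bound tends to zero for small $\epsilon$.

For joint unique decoding, fix the codebooks and put $t=2^{2L}$. Call a value $w$ *light* if its conditional probability, given the value of $M_1$ that it determines, is at most $2^{-t}$. Otherwise call it *heavy*.

*Light values cannot be recovered.* Let $\tilde M_2$ be $M_2$ with each bit erased independently with probability $\beta=2^{-L}/L$. A group loses some bit with probability at most $2^{-L}$. This is the probability that the channel erases its entire block. So $Y^n$ can be simulated from $(M_1,\tilde M_2)$.

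Let $M_2'$ be obtained by resampling the erased bits, and put $W'=g(M_1,M_2')$. For any estimate $\hat W$ based on $Y^n$, the Cauchy–Schwarz inequality gives

$$P(\hat W=W,\ W\text{ light})^2\le\mathbb E\sum_{w\text{ light}}P(W=w|M_1,\tilde M_2)^2=P(W=W',\ W\text{ light}).$$

The strings $M_2$ and $M_2'$ are uniform, with correlation $1-\beta$ in each bit. The small-set expansion theorem [15, Section 9.5] states that both lie in a given set of measure $\nu$ with probability at most $\nu^{2/(2-\beta)}$. This is at most $\nu^{1+\beta/2}$. Summing over light values bounds the last probability by $2^{-t\beta/2}$, which tends to zero.

*Given a heavy value, the output looks like noise.* Fix $m_1$ and any sequence $u$. Each grouped output letter has the same law $p_0$, that of $k$ independent uniform bits each erased with probability $1/2$. So the joint type of $u$ and the grouped output has mean $\operatorname{type}(u)\times p_0$.

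This type is a function of $2^{3L}$ independent blocks, and each block changes each entry by $O(2^{-3L})$. By McDiarmid's bounded differences inequality [16], an entry deviates from its mean by more than $\zeta$ with probability at most

$$2\exp(-c\,\zeta^22^{3L}), \tag{23}$$

where $c>0$ depends only on $k$. Conditioning on a heavy value $w$, with $u=u(w)$, multiplies this bound by at most $2^t$. It still tends to zero, uniformly in the codebooks.

*Every joint unique decoder fails.* Suppose the success probability stays bounded away from zero along a subsequence. The true value passes the test whp, so up to a vanishing probability success means that the decoder outputs $W$. Hence $W$ is heavy with probability bounded away from zero. On that event the joint type approaches both $p$ and $\operatorname{type}(u(W))\times p_0$. Therefore $p=p_U\times p_0$.

Let $\bar W$ be an independent copy of $W$, given the codebooks. Then $u(\bar W)$ is $\epsilon'$-typical for $p_U$ whp, for every $\epsilon'>0$. By (23), $\bar W$ also passes the decoder's test whp. Since $R_1>0$, we have $\bar W\ne W$ whp. The decoder thus finds two typical values whp, a contradiction. ∎
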